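\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\one}{\mathbf{1}}
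\newcommand{\noness}{\mathrm{n.e.}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pD}{{}^{p}\!D}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\re}{Re}

\title[Singularities of intersections of symmetroids]{On coincident and essential singularities of intersections of symmetric determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A block-diagonal tensor of symmetric matrices with $r$ blocks determines an intersection of symmetroids $X$ and an intersection of quadrics $\fC$. Kulkarni and Vemulapalli showed that an incidence scheme in $X\times\fC$ covers the accidental singularities of $X$ with degree $2^{r-1}$, provided that these are isolated and not coincident. We describe this scheme for every tensor over every commutative ring. Over $\CC$, again for every tensor, we determine its image in $X$, essential singularities included, and we express the Milnor numbers of $\fC$ in terms of the symmetroids. We also factor the discriminant of $\fC$ into irreducible polynomials.
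\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a commutative ring, let $n\ge1$, and let $d_1,\dots,d_r\ge 1$ be integers with sum $m+1$. A \emph{block-diagonal tensor} $\cA\in k^{n+1}\otimes(\bigoplus_{l=1}^r\Sym_2k^{d_l})$ is a list $A_0,\dots,A_n$ of symmetric matrices, each made of diagonal blocks of sizes $d_1,\dots,d_r$. Write $\cA(x)=\sum x_iA_i$ and $\cA(x,y,y')=y^T\cA(x)y'$, and let $\cA^{(l)}(x)$ be the $l$-th block of $\cA(x)$. The determinants $f_l:=\det\cA^{(l)}(x)$ cut out an \emph{intersection of symmetroids}, and the quadratic forms of the $A_i$ cut out the \emph{Cayley variety}:
\[
X:=Z(f_1,\dots,f_r)\subseteq\PP^n,\qquad \fC:=Z(y^TA_0y,\dots,y^TA_ny)\subseteq\PP^m .
\]
The two are linked by the incidence scheme
\[
\cI:=\{(x,y)\in\PP^n\times\PP^m:\ \cA(x,y,\cdot)=0,\ \ \cA(\cdot,y,y)=0\},
\]
with projections $\pi$ to $\PP^n$ and $\pi'$ to $\PP^m$. Put $\cI_X:=\pi^{-1}(X)$ and $\Sigma:=\pi(\cI_X)$.

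Let $\sing X\subseteq X$ be defined by the $r\times r$ minors of the Jacobian matrix $J=(\partial f_l/\partial x_i)$. This is the usual singular scheme when $X$ is a complete intersection. A point of $X$ at which some block has corank at least $2$ is an \emph{essential singularity}, and $X^\noness$ is the complement of these points. The other singularities are \emph{accidental}. An accidental singularity is \emph{coincident} if $J$ has rank at most $r-2$ there; this is the form of the condition that is used in \cite[Section~4]{KV21}.

Kulkarni and Vemulapalli \cite[Theorem~1.1.1]{KV21} proved that, over $X^\noness$, the scheme $\cI_X$ is a finite cover of $\sing X^\noness$ of degree $2^{r-1}$. They work over a field of characteristic other than $2$ and $3$, with reduced and irreducible symmetroids of degree at least $2$. They assume that $X$ is a complete intersection, that $\sing X^\noness$ is finite, and that there are no coincident singularities. They also give an example of an essential singularity lying in $\Sigma$, but no criterion on $X$ for this to happen. Our aim is to compare the singularities of $X$ and $\fC$ without any of these hypotheses, and along all of $X$.

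\subsection{Statement of results}

We begin with the scheme structure. Write $y=(y_1,\dots,y_r)$ according to the blocks. The group scheme $G:=\mu_2^r/\mu_2$ acts on $\cI_X$ by changing the signs of the $y_l$. Let
\[
\cN:=\Big\{(x,M)\in X\times\PP\big(\textstyle\bigoplus_l\Sym_2k^{d_l}\big):\ \rk M_l\le1,\ \ \cA(x)M=0,\ \ \Tr(A_iM)=0\text{ for all }l,i\Big\}.
\]
Let $\cJ$ be the cokernel of $J\colon\cO_X^{n+1}\to\bigoplus_l\cO_X(d_l-1)$. The scheme $\PP\cJ:=\Proj\Sym\cJ$ parametrizes the singular points of $X$ together with a linear relation among the rows of $J$.

\begin{restatable}{theorem}{covertheorem}\label{thm:cover}
Let $\cA$ be a block-diagonal tensor with $r$ blocks over a commutative ring.
\begin{enumerate}[(a)]
\item The morphism $\cI_X\to\cN$ given by $M_l=y_ly_l^T$ is finite and identifies $\cN$ with $\cI_X/G$.
\item Over $X^\noness$ there is a canonical isomorphism $\cN\cong\PP\cJ$, and $\cI_X\to\PP\cJ$ is finite locally free of degree $2^{r-1}$.
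\item Away from the essential and the coincident singularities, $\pi\colon\cI_X\to\sing X$ is finite locally free of degree $2^{r-1}$. Over an accidental singularity at which $J$ has rank $r-\kappa$, the fibre has dimension $\kappa-1$. Hence $\pi$ is a finite cover of $\sing X^\noness$ if and only if there are no coincident singularities.
\end{enumerate}
\end{restatable}

No such covering statement holds at essential singularities. Their fibres can be empty, finite, or of positive dimension, even for irreducible plane curves (Example~\ref{ex:essential}). It remains to decide which of them lie in $\Sigma$, and to find what replaces the degree. For the remaining results we take $k=\CC$; we make no claim about them in positive characteristic.

Let $X^\odd\subseteq X$ be the set where every block has odd corank. A \emph{smoothing} of $\cA$ is a pencil $\cA_t=\cA+t\cB$ of block-diagonal tensors whose incidence scheme is empty for small $t\neq0$. A general $\cB$ gives a smoothing (Lemma~\ref{lem:universal}). Fix one, and let $X_t$ and $\fC_t$ be the schemes attached to $\cA_t$. Define
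\[
\nu(X,x):=(-1)^{n-r}\big(\chi(X_t^\odd\cap\BB_x)-\one_{X^\odd}(x)\big),\qquad
\mu(\fC,y):=(-1)^{m-n-1}\big(\chi(\fC_t\cap\BB_y)-\one_{\fC}(y)\big).
\]
Here $\BB_x$ and $\BB_y$ are small closed balls, $t\ne0$ is much smaller than their radii, and $\chi$ is the additive Euler characteristic. At an isolated singularity of a complete intersection, $\mu(\fC,y)$ is the Milnor number, and so is $\nu(X,x)$ if $x$ is accidental. We call $\nu$ the \emph{odd Milnor number}.

\begin{restatable}{theorem}{imagetheorem}\label{thm:image}
Let $\cA$ be a complex block-diagonal tensor with a smoothing. Then $\nu(X,x)=0$ for $x\notin\Sigma$. If $Z$ is an irreducible component of $\Sigma$ of dimension at most $n-r$, then $(-1)^{\dim Z}\nu(X,z)>0$ for general $z\in Z$. The other components of $\Sigma$ are exactly the components of $X$ of dimension greater than $n-r$. In particular, if $X$ is a complete intersection, then
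\[
\Sigma=\overline{\{x\in X:\nu(X,x)\neq0\}}.
\]
\end{restatable}

For isolated singularities the criterion is explicit. Put $\varepsilon(x)=1$ if some block has even corank at $x$, and $\varepsilon(x)=0$ otherwise. Put $\beta(x)=\sum_l\dim_\CC\cO_{X,x}/I_l$, where $I_l$ is generated by the minors of size $d_l-1$ of $\cA^{(l)}$.

\begin{restatable}{corollary}{isolatedcorollary}\label{cor:isolated}
Let $x$ be an isolated singular point of the complete intersection $X$, with Milnor number $\mu(X,x)$. Then
\[
\nu(X,x)=\begin{cases}
\mu(X,x)+\varepsilon(x)&\text{if }\dim X=0,\\
\mu(X,x)-\varepsilon(x)&\text{if }\dim X=1,\\
\mu(X,x)-2\beta(x)+\varepsilon(x)&\text{if }\dim X=2,\\
\mu(X,x)&\text{if }\dim X\ge3.
\end{cases}
\]
This number is nonnegative, and it is positive if and only if $x\in\Sigma$. If $X$ is a reduced curve, then $\Sigma$ consists of all its singular points except the essential nodes.
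\end{restatable}

The factor $2^{r-1}$ survives at all singularities once Milnor numbers are used in place of lengths. For a nonempty set $S\subseteq\{1,\dots,r\}$, the blocks indexed by $S$ form a tensor $\cA_S$, with schemes $X_S\supseteq X$ and $\fC_S\subseteq\fC$. For a closed set $\Gamma$, we write $\nu(X,\Gamma)$ for the integral of $\nu(X,\cdot)$ over $\Gamma$ with respect to $\chi$, and similarly for $\mu$. If $\Gamma$ is finite, this is just the sum of the values.

\begin{restatable}{theorem}{milnortheorem}\label{thm:milnor}
Let $\cA$ be a complex block-diagonal tensor with a smoothing. Let $\Gamma\subseteq\PP^n$ be a closed set such that $\pi^{-1}(\Gamma)$ is a union of connected components of $\cI$, and put $\Gamma'=\pi'(\pi^{-1}(\Gamma))$. Then
\[
\mu(\fC,\Gamma')=\sum_{S\ne\emptyset}2^{|S|-1}\,\nu(X_S,\Gamma),\qquad
2^{r-1}\nu(X,\Gamma)=\sum_{S\neq\emptyset}(-1)^{r-|S|}\,\mu(\fC_S,\Gamma'\cap\fC_S).
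\]
\end{restatable}

For instance, $\Gamma$ may be any connected component of $\pi(\cI)$, or all of $\PP^n$. The same powers of $2$ appear in the discriminant. For $n\le m$, let $\Delta$ be the discriminant of $n+1$ quadrics in $\PP^m$. Put $d_S=\sum_{l\in S}d_l$.

\begin{restatable}{theorem}{discriminanttheorem}\label{thm:disc}
Let $n\le m$. On the space of complex block-diagonal tensors we have, up to a nonzero constant,
\[
\Delta=\prod_{S:\ |S|\le n+1\le d_S}T_S^{\,2^{|S|-1}}.
\]
The polynomials $T_S$ are irreducible and pairwise non-proportional, and $T_S(\cA)=0$ if and only if $\Sigma(\cA_S)\neq\emptyset$. Moreover,
\[
\deg T_S=(n+1)\,2^{\,n+1-|S|}\sum_{a}\ \prod_{l\in S}\binom{d_l}{a_l},
\]
where $a=(a_l)_{l\in S}$ runs over the tuples of positive integers with sum $n+1$.
\end{restatable}

\subsection{Additional results for canonical curves}

For $g=3,4,5$, take $n=g-1$ and block sizes $(4)$, $(2,3)$, $(2,2,2)$ respectively. A general tensor then defines a smooth canonical curve of genus $g$ and a set of $2^g$ points. These are the cases used in \cite{KV21} to construct theta characteristics. Our results describe how the points collide when the curve degenerates.

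\begin{restatable}{corollary}{canonicalcorollary}\label{cor:canonical}
In these three cases $\Delta$ is a constant multiple of $T^{2^{g-3}}$, where $T$ is irreducible of degree $48$, $80$, $120$ respectively. Whenever $X$ is a reduced curve,
\[
2^{g-3}\sum_{x\in\sing X}\big(\mu(X,x)-\varepsilon(x)\big)=2^g+\sum_{S\neq\emptyset}(-1)^{d_S-|S|}\chi(\fC_S).
\]
In particular, if $\fC$ is finite and no point of $\fC$ has a zero block $y_l$, then $\fC$ has exactly $2^g-2^{g-3}\sum_x(\mu(X,x)-\varepsilon(x))$ distinct points.
\end{restatable}

\subsection{Historical notes}

The closest earlier work is \cite{KV21}, and the use of the adjugate and of Jacobi's formula in Section~\ref{sec:cover} comes from there. For a net of quadrics, Wall \cite{Wal80} compared the singularities of the base locus, of the universal quadric, and of the discriminant curve. For $r=1$, $n=2$ and isolated singularities, Theorem~\ref{thm:milnor} is a numerical form of his comparison, and we claim no novelty in that case. For $g=3$ the polynomial $T$ is Salmon's tact invariant; see \cite[Section~7]{PSV11}. Milnor numbers of connected components of a singular locus go back to Parusi\'nski \cite{Par88}. Passing from a complete intersection to a hypersurface in a projective bundle is the Cayley trick, used for discriminants in \cite{GKZ94,Ben12} and for Milnor numbers in \cite{CCMS26}.

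The indicator function of odd corank is the local Euler obstruction of the generic symmetric determinant \cite{Gaf05,LR21}. The perverse sheaf in Section~\ref{sec:essential} is also known; see \cite{Rai16}, and see \cite{CVX20} for Fourier transforms applied to intersections of quadrics. The singular Milnor number of a matrix singularity \cite{DP14,Gor19} is defined using all of $X_t$ rather than $X_t^\odd$. It does not detect $\Sigma$, since it is nonzero at an essential node of a plane curve.

\subsection{Outline}

Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:examples} gives two examples in the plane. Theorem~\ref{thm:cover} is proved in Section~\ref{sec:cover}, and Theorem~\ref{thm:disc} in Section~\ref{sec:disc}. Section~\ref{sec:essential} contains the main argument, which proves Theorem~\ref{thm:image} and Corollary~\ref{cor:isolated}. Section~\ref{sec:milnor} proves Theorem~\ref{thm:milnor} and applies it to canonical curves.

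\section{General notation and setup}\label{sec:setup}

Outside Section~\ref{sec:cover} we work over $\CC$. We write $\cI(\cA)$ and $\Sigma(\cA)$ when the tensor varies. The \emph{support} of a vector $y$ is the set of $l$ with $y_l\neq0$. We also use the following symbols.

\begin{center}
\begin{tabular}{ll}
Symbol & Description\\ \hline
$\TT$ & the space of block-diagonal tensors of the given format\\
$V_S$ & the space of vectors in $\CC^{m+1}$ with support contained in $S$\\
$\cQ$ & the universal quadric $Z(\cA(x,y,y))\subseteq\PP^n\times\PP^m$\\
$\nabla_S$ & the set of $\cA\in\TT$ with $\Sigma(\cA_S)\ne\emptyset$\\ \hline
\end{tabular}
\end{center}

The equations of $\cI$ are, up to a factor $2$, the partial derivatives of $\cA(x,y,y)$. So $\cI$ is the singular scheme of $\cQ$. The fibres of $\pi'\colon\cI\to\PP^m$ are linear spaces, and $\pi'(\cI)$ is the set of points where $\fC$ fails to be smooth of codimension $n+1$. We have $\cI(\cA_S)=\cI(\cA)\cap(\PP^n\times\PP V_S)$, so a smoothing of $\cA$ induces a smoothing of each $\cA_S$.

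\subsection{Constructible functions}\label{sec:functions}

Let $Y$ be a smooth projective variety, and let $\alpha=(\alpha_t)$ be a constructible function on $Y\times\CC$. For $p\in Y$ put
\[
\phi(\alpha)(p):=\int_{\BB_p}\alpha_t\,d\chi-\alpha_0(p),
\]
with $\BB_p$ and $t$ as in the introduction. Thus $\nu(X,\cdot)=(-1)^{n-r}\phi(\one_{X_t^\odd})$ and $\mu(\fC,\cdot)=(-1)^{m-n-1}\phi(\one_{\fC_t})$. The function $\phi(\alpha)$ is constructible. The operator $\phi$ is linear, kills constants, and commutes with pushforward along morphisms of projective varieties \cite{Ver81}. It also commutes with restriction to $L\times\CC$ if $L\subseteq Y$ is transverse to the strata in $Y\times\{0\}$ of a Whitney stratification adapted to $\alpha$ and to $Y\times\{0\}$ \cite[Lemma~4.3.4]{Sch03}.

For an isolated complete intersection singularity of dimension $s$, the Milnor fibre has Euler characteristic $1+(-1)^s\mu$, and $\mu>0$ at a singular point \cite{Loo84}.

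\section{Plane curves: two examples}\label{sec:examples}

The fibre of $\cI$ over $x=[1:0:\dots:0]$ is the intersection of the quadrics $y^TA_1y,\dots,y^TA_ny$ in $\PP(\ker A_0)$. The following examples, both with $n=2$, show how this fibre behaves in the two cases excluded in \cite{KV21}.

\begin{example}[Essential singularities]\label{ex:essential}
Take one block of size $c+1$, with $A_0$ of rank $1$ and $A_1,A_2$ general. Then $X$ is an irreducible curve with an ordinary $c$-fold point at $x$, so $\mu(X,x)=(c-1)^2$. The fibre is the intersection of two general quadrics in $\PP^{c-1}$. For $c=2,3,4$ it is empty, four points, and an elliptic curve. Corollary~\ref{cor:isolated} gives $\nu(X,x)=0,4,8$ respectively.
\end{example}

\begin{example}[A coincident singularity]
Take two blocks of the form
\[
\begin{bmatrix}0&x_1&x_2\\x_1&a&b\\x_2&b&c\end{bmatrix},
\]
with general linear forms $a,b,c$ chosen independently for each block. The symmetroids are cubics with a common accidental node at $x$. Here $J(x)=0$, and the fibre is a line, along which the surface $\fC\subset\PP^5$ is singular. Since $X$ has length $4$ at $x$, we have $\mu(X,x)=3$. By Theorem~\ref{thm:milnor}, the Milnor number of $\fC$ along the line is $1+1+2\cdot3=8$.
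\end{example}

\section{Singular subschemes of intersections of symmetroids}\label{sec:cover}

In this section $k$ is any commutative ring. We first record the local form of a block, following \cite[Section~4.2]{KV21}.

\begin{lemma}\label{lem:adjugate}
Let $A$ be a symmetric $d\times d$ matrix over a ring $\Lambda$. Suppose that $\det A=0$ and that some minor of size $d-1$ is a unit. Then there is a unimodular vector $v$ that freely generates $\ker A$ over every $\Lambda$-algebra, and $\adj A=u\,vv^T$ for a unit $u\in\Lambda$.
\end{lemma}

\begin{proof}
Row and column operations bring $A$ to the form $\operatorname{diag}(1,\dots,1,0)$, which gives $v$. The columns of $\adj A$ lie in $\ker A$, so $\adj A=vw^T$ for some $w$. Since $\adj A$ is symmetric and $v$ is unimodular, $w=uv$ for some $u\in\Lambda$. Some entry of $\adj A$ is a unit, so $u$ is a unit.
\end{proof}

\covertheorem*

\begin{proof}
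We work over an affine open set $\Spec\Lambda\subseteq X$ on which some coordinate $x_i$ equals $1$. There $\cI_X=\Proj R$, where $R$ is the quotient of $\Lambda[y]$ by the entries of the vectors $\cA^{(l)}(x)y_l$ and by the quadrics $y^TA_iy$.

(a) Grade $\Lambda[y]$ by $(\mathbb Z/2)^r$, using the parity of the degree in each block. The relations are homogeneous. Let $R^\ev\subseteq R$ be the part of degree zero. The $G$-invariant functions on the chart where a given coordinate is nonzero are the degree zero fractions with numerator in $R^\ev$ and denominator an even power of that coordinate. Hence $\cI_X/G=\Proj R^\ev$. The squarefree monomials generate $R$ as an $R^\ev$-module, so the quotient map is finite.

The even part of $\Lambda[y]$ is a tensor product of Veronese rings. It is generated by the entries of the matrices $M_l=y_ly_l^T$, and the relations are the $2\times2$ minors of each $M_l$. A monomial whose product with an entry of $\cA^{(l)}(x)y_l$ is even must be a coordinate of $y_l$ times an even monomial. So the even part of the ideal of $R$ is generated by the entries of the $\cA^{(l)}(x)M_l$ and by the $y^TA_iy=\Tr(A_iM)$. These are the equations of $\cN$.

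(b) Over $X^\noness$ we may shrink $\Spec\Lambda$ so that Lemma~\ref{lem:adjugate} applies to each block, giving $v_l$ and $u_l$. The equations $\cA^{(l)}(x)y_l=0$ say that $y_l=t_lv_l$ for a free variable $t_l$. By Jacobi's formula,
\[
\frac{\partial f_l}{\partial x_i}=\Tr\big(A_i^{(l)}\adj\cA^{(l)}(x)\big)=u_l\,v_l^TA_i^{(l)}v_l .
\]
With $\lambda_l:=t_l^2/u_l$ we therefore have
\[
R=\Lambda[t_1,\dots,t_r]\Big/\Big(\sum_l\lambda_l\frac{\partial f_l}{\partial x_i}\Big)_{i},\qquad
R^\ev=\Lambda[\lambda_1,\dots,\lambda_r]\Big/\Big(\sum_l\lambda_l\frac{\partial f_l}{\partial x_i}\Big)_i=\Sym\cJ .
\]
The identification is $M_l=\lambda_l\adj\cA^{(l)}(x)$. It does not depend on the $v_l$, so it glues. On the chart $\lambda_j\ne0$, the ring of $\cI_X$ is obtained from that of $\PP\cJ$ by adjoining square roots of the $r-1$ functions $u_l\lambda_l/(u_j\lambda_j)$ with $l\neq j$. It is therefore free of rank $2^{r-1}$.

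(c) Near a point where $J$ has rank at least $r-1$, the module $\cJ$ is cyclic. It is then isomorphic to $\Lambda/\mathfrak a$, where $\mathfrak a$ is its zeroth Fitting ideal, which is the ideal of $\sing X$. So $\PP\cJ\to\sing X$ is an isomorphism there, and (b) applies. In general the fibre of $\PP\cJ$ over a point where $J$ has rank $r-\kappa$ is $\PP^{\kappa-1}$. By (b), the fibre of $\cI_X$ has the same dimension.
\end{proof}

In particular, $\Sigma\cap X^\noness=\sing X^\noness$ as sets. For a smoothing, $X_t$ is therefore smooth at its non-essential points. This justifies the earlier assertion that $\nu(X,x)=\mu(X,x)$ at an isolated accidental singularity of a complete intersection.

\section{Discriminants of Cayley varieties}\label{sec:disc}

Let $\cU_S$ be the variety of triples $(\cA,x,y)$ such that $(x,y)\in\cI(\cA)$ and $y$ has support exactly $S$.

\begin{lemma}\label{lem:universal}
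The variety $\cU_S$ is smooth and irreducible of dimension $\dim\TT-1$. Its closure consists of the triples with $(x,y)\in\cI(\cA)$, $y\in\PP V_S$ and $x\in X_S$. Hence $\nabla_S$ is an irreducible proper closed subset of $\TT$. We have $\cI(\cA)\neq\emptyset$ if and only if $\cA\in\bigcup_S\nabla_S$, so a general $\cB$ gives a smoothing of any given $\cA$.
\end{lemma}

\begin{proof}
Fix $x=[1:0:\dots:0]$ and $y$ of support $S$. The conditions on $\cA$ are $A_0y=0$ and $y^TA_iy=0$ for $1\le i\le n$. These are $d_S+n$ independent linear conditions. So $\cU_S$ is a vector bundle over an open subset of $\PP^n\times\PP V_S$, and it has the stated dimension.

The triples described in the lemma form a closed set containing $\cU_S$. Let $(\cA,x,y)$ be one of them. Choose $z\in\ker\cA(x)$ whose support is the complement in $S$ of the support of $y$; this is possible because $x\in X_S$. Choose a block-diagonal symmetric matrix $C$ with $y^TCy=1$ and $Cz=0$. The linear form $\lambda:=\cA(\cdot,z,z)$ vanishes at $x$. Hence
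\[
(\cA-\delta^2\lambda\otimes C,\ x,\ y+\delta z)\in\cU_S\qquad\text{for all }\delta\neq0,
\]
and we let $\delta\to0$. The remaining claims follow because $\nabla_S$ is the image of $\overline{\cU_S}$ under a proper map.
\end{proof}

\begin{lemma}\label{lem:nodes}
The set $\nabla_S$ is a hypersurface if and only if $|S|\le n+1\le d_S$, and these hypersurfaces are distinct. For a general $\cA$ in such a hypersurface, $\cI(\cA)$ is a single $G$-orbit of $2^{|S|-1}$ ordinary double points of $\cQ$. These points have support $S$, and each block indexed by $S$ has corank $1$ at their image in $\PP^n$.
\end{lemma}

\begin{proof}
Let $(\cA,x,y)\in\cU_S$ be general, with $x=[1:0:\dots:0]$. The blocks of $A_0$ have corank $1$ for $l\in S$ and are invertible otherwise. The quadratic part of the equation of $\cQ$ at $(x,y)$ is
\[
\eta^TA_0\eta+2\sum_{i=1}^n\xi_i\,y^TA_i\eta,\qquad \xi\in\CC^n,\quad \eta\in\CC^{m+1}/\CC y .
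\]
The blocks outside $S$ split off as a nondegenerate summand. On the space $V_S/\CC y$, of dimension $d_S-1$, the form $A_0$ has rank $d_S-|S|$, and the $y^TA_i$ are $n$ general linear forms. The quadratic part is nondegenerate if and only if these linear forms are independent and $A_0$ is nondegenerate on their common kernel. This means $0\le d_S-1-n\le d_S-|S|$.

The radical of the quadratic part is the tangent space to the fibre of $\cU_S\to\TT$. By generic smoothness, $\nabla_S$ is a hypersurface exactly when this radical is zero. This proves the first claim.

Now let $\cA$ be a general point of a hypersurface $\nabla_S$. Since $\dim\cU_S=\dim\nabla_S$, every point $(\cA,x,y)$ above it is general in $\cU_S$. Differentiating $\cA(x,y,y)=0$ along $\cU_S$ shows that the tangent space of $\nabla_S$ at $\cA$ is $\{\cB\in\TT:\cB(x,y,y)=0\}$. This hyperplane determines $x\otimes(y_ly_l^T)_l$ up to a scalar. So it determines $x$, the set $S$, and the $G$-orbit of $y$. Thus the hypersurfaces are distinct, $\cA$ lies in no other $\nabla_{S'}$, and $\cI(\cA)$ is one orbit.
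\end{proof}

For $n\le m$, the tuples of $n+1$ quadrics in $\PP^m$ with $\cI\neq\emptyset$ form an irreducible hypersurface. Its reduced equation $\Delta$ has degree $(n+1)2^n\binom{m+1}{n+1}$ \cite[Th\'eor\`eme~1.3 and Section~1.2]{Ben12}.

\discriminanttheorem*

\begin{proof}
Let $T_S$ be a reduced equation of the hypersurface $\nabla_S$. By the two lemmas, $\Delta|_\TT$ is a product of powers of the $T_S$. Let $\cA\in\nabla_S$ be general, and let $p_1,\dots,p_s$ be the $s=2^{|S|-1}$ double points of $\cQ$.

Consider all tuples of quadrics near $\cA$, block-diagonal or not. In an affine chart, the equation of $\cQ$ has a unique critical point near $p_j$. Its critical value $c_j$ is an analytic function of the tuple, with $dc_j(\cB)=\cB(p_j)$ at $\cA$. These $s$ linear forms are pairwise non-proportional. So $Z(\Delta)$ is locally the union of the $s$ distinct smooth hypersurfaces $Z(c_j)$, and $\Delta$ is a unit times $c_1\cdots c_s$. Each $dc_j$ is nonzero on $\TT$. Hence $\Delta|_\TT$ has multiplicity $s$ at $\cA$, and $s$ is the exponent of $T_S$.

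Put $T_S=1$ when $\nabla_S$ is not a hypersurface. Applying the factorization to the blocks indexed by $S$ gives
\[
\sum_{\emptyset\neq S'\subseteq S}2^{|S'|-1}\deg T_{S'}=(n+1)\,2^n\binom{d_S}{n+1},
\]
where both sides vanish if $d_S\le n$. By Vandermonde's identity the stated degrees solve this triangular system.
\end{proof}

\section{Essential singularities}\label{sec:essential}

We now prove Theorem~\ref{thm:image}. We realize $\nu$ as the Euler characteristic of the vanishing cycles of a perverse sheaf whose microsupport is governed by $\cI_X$. The difficulty is to show that $\nu$ is strictly positive at an isolated point of $\Sigma$.

\subsection{A perverse sheaf on the space of tensors}

We use complexes of $\QQ$-vector spaces, and we identify a complex covector with its real part. Besides the standard bounds for the microsupport of direct images, inverse images and tensor products \cite[Section~5.4]{KS90}, we need three facts from \cite[Sections~3.7, 5.5, 8.6 and~10.3]{KS90}.

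\begin{enumerate}
\item[(F1)] Let $F$ be a perverse sheaf on a complex vector space $E$, locally constant along $\CC^\times$-orbits. Its Fourier--Sato transform $F^\wedge$ has stalk $R\Gamma_c(\{\re\xi\le0\},F)$ at $\xi\in E^\vee$, and $F^\wedge[\dim E]$ is perverse. Up to a sign, the microsupport of $F^\wedge$ is obtained from that of $F$ by exchanging the factors of $E\times E^\vee$.
\item[(F2)] The restriction of a perverse sheaf to a submanifold of codimension $e$, shifted by $[-e]$, lies in $\pD^{\ge0}$. It is perverse where the submanifold is non-characteristic. For a function $t$, let $\Phi_t(F)$ be the cone of the map from $F|_{t=0}$ to the nearby cycles. Then $\Phi_t[-1]$ is $t$-exact, and $\Phi_t(F)$ vanishes where the microsupport of $F$ contains no nonzero multiple of $dt$.
\item[(F3)] If $F\in\pD^{\le0}$ on a neighbourhood of a closed ball $\BB\subset\CC^n$, then $H^i(\BB,F)=0$ for $i>0$.
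\end{enumerate}

The last fact is Artin vanishing for Stein manifolds, applied to slightly larger open balls. Let $U\cong\CC^n$ be the chart $x_0=1$ of $\PP^n$.

\begin{lemma}\label{lem:sheaf}
There is a constructible complex $\cP$ on $U\times\TT$ with the following properties.
\begin{enumerate}[(a)]
\item $\cP[\dim\TT]$ is perverse.
\item The stalk at $(x,\cA)$ is zero unless $x\in X^\odd$. In that case it is one-dimensional and lies in degree $\corank\cA(x)-n$.
\item Every covector at $(x,\cA)$ in the microsupport of $\cP$ has the form $(\xi,\cB)\mapsto\cA(\xi,y,y)+\cB(x,y,y)$, where $x\in X$ and $y\in\ker\cA(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $E=\Sym_2\CC^d$ with its dual by the trace pairing. The map $v\colon\CC^d\to E$, $y\mapsto yy^T$, is finite, so $F=v_*\QQ[d]$ is perverse. Its microsupport lies in $\{(yy^T,Q):Qy=0\}$. The map $y\mapsto-y$ induces an involution of $F$, and hence of $F^\wedge$.

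Let $Q$ have corank $c$. In suitable coordinates, the set $\{y:\re y^TQy\le0\}$ is
\[
\{(a,b,w)\in\RR^{d-c}\times\RR^{d-c}\times\CC^c:\ |a|\le|b|\}.
\]
Forgetting $a$ is a proper map with contractible fibres. So the stalk of $F^\wedge$ at $Q$ is one-dimensional and lies in degree $(d+c)-d=c$, and the involution acts on it by $(-1)^{d-c}$. Let $K_d$ be the summand of $F^\wedge$ on which the involution acts by $(-1)^{d-1}$. Its stalk is $\QQ[-c]$ for $c$ odd and zero for $c$ even. By (F1), $K_d[\dim E]$ is perverse, with microsupport in $\{(Q,yy^T):\det Q=0,\ Qy=0\}$.

The evaluation map $U\times\TT\to\bigoplus_l\Sym_2\CC^{d_l}$ is a submersion. Let $\cP$ be the pullback of $(K_{d_1}\boxtimes\dots\boxtimes K_{d_r})[n]$.
\end{proof}

Let $\cP_\cA$ be the restriction of $\cP$ to $U\times\{\cA\}$. Given a smoothing $\cA_t$, let $\Phi$ be the complex on $U$ obtained by restricting $\cP$ to the pencil and applying $\Phi_t$. On $X^\odd$ the corank of $\cA(x)$ is congruent to $r$ modulo $2$. So (b) and (F2) give
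\begin{equation}\label{eq:chi}
\chi(\Phi_x)=\nu(X,x),\qquad \Phi\in\pD^{\ge0}.
\end{equation}
Suppose that a nonzero covector as in (c) has zero $U$-component. Since also $\cA(x,y,y)=0$, we get $y\in\fC$, and so $x\in\Sigma$. By (F2) it follows that
\begin{equation}\label{eq:off}
\text{on }U\setminus\Sigma,\text{ the complex }\cP_\cA\text{ is perverse and }\Phi=0.
\end{equation}

\subsection{Isolated points of $\Sigma$}

\begin{proposition}\label{prop:positive}
Suppose that $r\le n$ and that $x$ is an isolated point of $\Sigma$. Then $\nu(X,x)$ is positive and does not depend on the smoothing.
\end{proposition}

\begin{proof}
We may assume that $x=[1:0:\dots:0]$. Choose $y$ with $(x,y)\in\cI_X$, and let $S$ be its support. The points $x'$ with $\cA(x',y,\cdot)=0$ form a linear space of dimension at least $n-d_S+1$ inside $X_S$. Its intersection with the other $r-|S|$ symmetroids lies in $\Sigma$ and has dimension at least $n-m$ at $x$. Hence $n\le m$. By Lemma~\ref{lem:nodes}, $\nabla:=\nabla_{\{1,\dots,r\}}$ is a hypersurface.

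\smallskip\noindent
\emph{Step 1: an exact sequence.}
Let $\rho$ be the squared distance from $x$ in $U$. Consider the semialgebraic set of pairs $(x',y')\in U\times\CC^{m+1}$ such that $\cA(x')y'=0$ and $\re\cA(\cdot,y',y')$ is a nonzero real multiple of $d\rho$ on $T_{x'}U$. Differentiating $\cA(x',y',y')=0$ along an arc in this set gives $\cA(\dot x',y',y')=0$, so $\rho$ is constant along the arc. Thus $\rho$ takes finitely many values on the set.

We can therefore choose a closed ball $\BB$ about $x$ such that $\BB\cap\Sigma=\{x\}$, such that $R\Gamma(\BB,\cP_\cA)=(\cP_\cA)_x$, and such that the following holds for $\cA'=\cA$:
\begin{equation}\label{eq:boundary}
\re\cA'(\cdot,y',y')\notin\RR\,d\rho\qquad\text{for all }x'\in X(\cA')\cap\partial\BB\text{ and }0\neq y'\in\ker\cA'(x').
\end{equation}
By compactness, \eqref{eq:boundary} holds for all $\cA'$ in an open ball $\Omega\subset\TT$ about $\cA$. For such $\cA'$, the set $\Sigma(\cA')$ misses $\partial\BB$, so it meets $\BB$ in a finite set.

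Let $\mathcal R$ be the direct image of $\cP|_{\BB\times\Omega}$ on $\Omega$. The stalk of $\mathcal H^i\mathcal R$ at $\cA'$ is $H^i(\cA'):=H^i(\BB,\cP_{\cA'})$. By \eqref{eq:boundary} and Lemma~\ref{lem:sheaf}(c), the boundary of $\BB$ contributes no nonzero covectors to the microsupport of $\mathcal R$, and no vanishing cycles along any pencil. So the sheaves $\mathcal H^i\mathcal R$ are locally constant on the connected set $\Omega\setminus\nabla$. They vanish there for $i>0$, by \eqref{eq:off} and (F3). Let $h$ be the rank of $\mathcal H^0\mathcal R$ on $\Omega\setminus\nabla$.

Take $\cA'\in\Omega$ and a smoothing $\cA'_t$, with vanishing cycles $\Phi'$. By \eqref{eq:chi} and \eqref{eq:off}, $\Phi'$ has finite support in $\BB$, and its stalks there lie in degrees $\ge0$. For small $t\neq0$, the long exact sequence of vanishing cycles therefore gives
\begin{equation}\label{eq:sequence}
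0\to H^0(\cA')\to H^0(\cA'_t)\to\bigoplus_{z\in\BB}H^0(\Phi'_z)\to H^1(\cA')\to0,
\end{equation}
together with isomorphisms $\bigoplus_{z\in\BB}H^i(\Phi'_z)\cong H^{i+1}(\cA')$ for $i\ge1$. Taking $\cA'=\cA$, we obtain
\begin{equation}\label{eq:nu}
\nu(X,x)=h-\sum_{i\ge0}(-1)^i\dim H^i\big((\cP_\cA)_x\big).
\end{equation}
The right side does not involve the smoothing.

\smallskip\noindent
\emph{Step 2: $h>\dim H^0(\cA)$.}
Shrink $\Omega$ so that the elements of $H^0(\cA)$ extend to sections of $\mathcal H^0\mathcal R$ over $\Omega$. On $\Omega\setminus\nabla$ these sections span a local subsystem $\mathcal L$. By \eqref{eq:sequence} for $\cA$, the rank of $\mathcal L$ is $\dim H^0(\cA)$.

By Lemma~\ref{lem:universal}, $(\cA,x,y)$ lies in the closure of $\cU_{\{1,\dots,r\}}$. So by Lemma~\ref{lem:nodes} there is $\cA'\in\Omega$ such that $\Sigma(\cA')$ is a single non-essential point $z\in\BB$. By Theorem~\ref{thm:cover}, $z$ is an isolated singular point of $X(\cA')$. In particular $X(\cA')$ is smooth of dimension $n-r\geq0$ at the nearby points, and it is a complete intersection at $z$. Hence $\chi(\Phi'_z)$ is its Milnor number, which is positive.

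The complex $\cP_{\cA'}$ is perverse away from $z$, and its stalk at $z$ lies in degree $r-n\le0$. So it lies in $\pD^{\le0}$, and $H^i(\cA')=0$ for $i>0$ by (F3). It follows that $\Phi'_z$ is concentrated in degree $0$, and it is nonzero. By \eqref{eq:sequence}, the map $H^0(\cA')\to H^0(\cA'_t)$ is not surjective. Its image contains the fibre of $\mathcal L$ at $\cA'_t$. Hence $h>\dim H^0(\cA)$.

By \eqref{eq:sequence}, this also shows that $H^0(\Phi_x)\neq0$. This conclusion holds at any isolated point of $\Sigma$, for any tensor of our format.

\smallskip\noindent
\emph{Step 3: large odd coranks.}
By \eqref{eq:nu} and Step~2, we have $\nu(X,x)>0$ unless the stalk $(\cP_\cA)_x$ is nonzero and lies in a positive even degree. In that case $x\in X^\odd$, the corank of $\cA(x)$ exceeds $n$, and $r\equiv n\pmod 2$. Also $\nu(X,x)=h-1$, so we must show that $h\ge2$.

Choose subspaces $W_l\subseteq\ker\cA^{(l)}(x)$ of odd dimension, with $y_l\in W_l$, such that $W=\bigoplus W_l$ has dimension $n$. Let $\TT'\subseteq\TT$ be the linear space of tensors $\cA'$ with $\cA'(x)W=0$ and $\cA'(\cdot,y,y)=0$. It contains $\cA$. Take a general $\cA'\in\TT'\cap\Omega$. Then $\ker\cA'(x)=W$ and $x\in\Sigma(\cA')$.

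For $x'\in U\setminus\{x\}$, evaluation at $x'$ maps $\TT'$ onto the hyperplane $y^TQy=0$ in $\bigoplus_l\Sym_2\CC^{d_l}$. The block-diagonal matrices of corank at least $n+2$ have codimension at least $n+2$ in $\bigoplus_l\Sym_2\CC^{d_l}$, hence at least $n+1$ in this hyperplane. Since $\dim U=n$ and $\cA'$ is general, $\cA'$ has corank at most $n+1$ everywhere on $U$. By parity, it has corank at most $n$ wherever all its blocks have odd corank.

So all stalks of $\cP_{\cA'}$ lie in degrees $\le0$, and the stalk at $x$ is $\QQ$ in degree $0$. Near $\BB$ the complex is perverse outside a finite set. Hence both $\cP_{\cA'}$ and the extension by zero of its restriction to $U\setminus\{x\}$ lie in $\pD^{\le0}$ near $\BB$. By (F3), $H^1(\cA')=0$ and $H^0(\cA')$ surjects onto the stalk at $x$. Finally, $H^0(\Phi'_x)\neq0$ by Step~2 applied to $\cA'$. Now \eqref{eq:sequence} gives $h\ge2$.
\end{proof}

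\subsection{The image of the incidence scheme}

\imagetheorem*

\begin{proof}
The first claim follows from \eqref{eq:chi} and \eqref{eq:off}, applied in each affine chart.

Let $Y$ be a component of $X$ with $\dim Y>n-r$. Near a general point $z\in Y$, the variety $Y$ is smooth and the kernels of $\cA$ form a vector bundle on it, of rank at least $r$. Differentiating along $Y$ shows that $\cA(\xi,y,y)=0$ for all $y\in\ker\cA(z)$ and all $\xi$ in the embedded tangent space of $Y$ at $z$. So the fibre of $\cI$ over $z$ is cut out in $\PP(\ker\cA(z))$ by $n-\dim Y\le r-1$ quadrics, and it is nonempty. Thus $Y\subseteq\Sigma$. Since $\Sigma\subseteq X$, these $Y$ are exactly the components of $\Sigma$ of dimension greater than $n-r$.

Let $Z$ be a component of $\Sigma$ of dimension $e\le n-r$. Let $L\subseteq\PP^n$ be a general linear subspace of codimension $e$, so that $\dim L\ge r$. The incidence scheme of the restricted tensor $\cA|_L$ is the singular scheme of $\cQ\cap(L\times\PP^m)$. By Bertini's theorem on $\cQ\setminus\cI$, it equals $\cI\cap(L\times\PP^m)$ as a set. Hence $\Sigma(\cA|_L)=\Sigma\cap L$. The same argument, applied to one $\cA_t$ with empty incidence scheme, shows that the smoothing restricts to a smoothing of $\cA|_L$.

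A point $z\in Z\cap L$ is general in $Z$ and isolated in $\Sigma(\cA|_L)$. Since $L$ is transverse to a given stratification, Section~\ref{sec:functions} and Proposition~\ref{prop:positive} give
\[
(-1)^e\nu(X,z)=\nu(X\cap L,z)>0.\qedhere
\]
\end{proof}

\isolatedcorollary*

\begin{proof}
We have $\Sigma\subseteq\sing X$, so $x$ is either isolated in $\Sigma$ or outside it. By Theorem~\ref{thm:image} and Proposition~\ref{prop:positive}, $\nu(X,x)$ is positive in the first case and zero in the second. In both cases we may compute it with a general smoothing. Then $\cA_t$ is transverse to the rank stratification.

Symmetric matrices of corank at least $2$ form a Cohen--Macaulay variety of codimension $3$, whose ideal is generated by the submaximal minors \cite{Kut74}. If $\dim X\ge3$, essential singularities are therefore never isolated, so $x$ is accidental and $\nu(X,x)=\mu(X,x)$. If $\dim X\le1$, then $X_t$ is smooth and equal to $X_t^\odd$. The formula follows from $\chi(X_t\cap\BB_x)=1+(-1)^{\dim X}\mu(X,x)$ and $\one_{X^\odd}(x)=1-\varepsilon(x)$.

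If $\dim X=2$, the singularities of $X_t$ are ordinary nodes, at which one block has corank $2$. By the Cohen--Macaulay property, exactly $\beta(x)$ of them lie in $\BB_x$. Smoothing a node raises the Euler characteristic by one, so $\chi(X_t\cap\BB_x)=1+\mu(X,x)-\beta(x)$. Removing the nodes gives $\chi(X_t^\odd\cap\BB_x)=1+\mu(X,x)-2\beta(x)$, as required.

For a curve, $\nu(X,x)=0$ means $\mu(X,x)=\varepsilon(x)=1$, so $x$ is an essential node. Conversely, the multiplicity of $X$ at $x$ is at least the product of the coranks of the blocks. So at an essential node some block has corank exactly $2$, and $\varepsilon(x)=1$.
\end{proof}

\section{Milnor numbers and canonical curves}\label{sec:milnor}

\subsection{The two projections of the universal quadric}

\milnortheorem*

\begin{proof}
Let $\cQ_t$ be the universal quadric of $\cA_t$, and put $\mu_\cQ:=(-1)^{m+n+1}\phi(\one_{\cQ_t})$. This function is supported on $\cI$, because the family is smooth at the other points of $\cQ$. We push it forward along the two projections of $\PP^n\times\PP^m$, which we again call $\pi$ and $\pi'$.

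The fibre of $\cQ_t$ over $y$ is $\PP^n$ if $y\in\fC_t$, and a hyperplane otherwise. So $\pi'_*\one_{\cQ_t}=n+\one_{\fC_t}$, and
\begin{equation}\label{eq:second}
\pi'_*\mu_\cQ=\mu(\fC,\cdot).
\end{equation}
The zero set in $\PP^m$ of a quadratic form has Euler characteristic $m+1$ if the rank is even, and $m$ if it is odd. So $\pi_*\one_{\cQ_t}=m+\frac12+\frac12(-1)^{\rk\cA_t(x)}$. The corank is additive over the blocks, so
\[
(-1)^{\rk\cA_t(x)}=(-1)^{m+1}\prod_{l=1}^r\big(1-2\cdot\one_{X^\odd_{\{l\},t}}(x)\big)=(-1)^{m+1}\Big(1+\sum_{S\neq\emptyset}(-2)^{|S|}\,\one_{X_{S,t}^\odd}(x)\Big).
\]
Applying $\phi$ gives the pointwise identity
\begin{equation}\label{eq:first}
\pi_*\mu_\cQ=\sum_{S\neq\emptyset}2^{|S|-1}\nu(X_S,\cdot).
\end{equation}

The fibres of $\cI\to\PP^m$ are connected, so $\Gamma$ and $\Gamma'$ have the same preimage in $\cI$. Integrating $\mu_\cQ$ over this preimage, using \eqref{eq:second} and \eqref{eq:first}, gives the first formula. The set $\Gamma$ also satisfies the hypothesis of the theorem for each $\cA_S$, and the corresponding subset of $\PP V_S$ is $\Gamma'\cap\fC_S$. The second formula follows from the first, for all $\cA_S$, by M\"obius inversion.
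\end{proof}

\subsection{Genera 3, 4 and 5}

\canonicalcorollary*

\begin{proof}
Here $n=g-1$, $m=g$ and $r=g-2$. Every proper subset $S$ has $d_S\le n$, so only the full set contributes to Theorem~\ref{thm:disc}. The degree formula gives $3\cdot4\cdot4=48$, $4\cdot4\cdot5=80$ and $5\cdot4\cdot6=120$.

Now apply the second formula of Theorem~\ref{thm:milnor} with $\Gamma=\PP^n$. By Corollary~\ref{cor:isolated}, its left side is $2^{g-3}\sum_x(\mu(X,x)-\varepsilon(x))$. On the right side, the term indexed by $S$ is
\[
(-1)^{r-|S|}(-1)^{d_S-n}\big(\chi(\fC_{S,t})-\chi(\fC_S)\big)=(-1)^{d_S-|S|}\big(\chi(\fC_S)-\chi(\fC_{S,t})\big).
\]
For small $t\neq0$, the scheme $\fC_{S,t}$ is smooth of codimension $n+1$ in $\PP V_S$, or empty. So it is empty if $S$ is proper. For the full set it consists of $2^g$ points, and $d_S-|S|=3$. This gives the stated formula. If no point of $\fC$ has a zero block, then $\fC_S=\emptyset$ for all proper $S$, and the last claim follows.
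\end{proof}

\begin{thebibliography}{CCMS26}

\bibitem[Ben12]{Ben12} O.~Benoist, \emph{Degr\'es d'homog\'en\'eit\'e de l'ensemble des intersections compl\`etes singuli\`eres}, Ann. Inst. Fourier \textbf{62} (2012), 1189--1214; arXiv:1009.0704.

\bibitem[CCMS26]{CCMS26} R.~Callejas-Bedregal, F.~Caraballo, M.~F.~Z. Morgado and J.~Seade, \emph{The Cayley--Bedregal reduction for Milnor and Hirzebruch--Milnor classes}, arXiv:2611.13267.

\bibitem[CVX20]{CVX20} T.-H. Chen, K.~Vilonen and T.~Xue, \emph{Hessenberg varieties, intersections of quadrics, and the Springer correspondence}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1511.00617.

\bibitem[DP14]{DP14} J.~Damon and B.~Pike, \emph{Solvable groups, free divisors and nonisolated matrix singularities II: vanishing topology}, Geom. Topol. \textbf{18} (2014); arXiv:1201.1579.

\bibitem[Gaf05]{Gaf05} T.~Gaffney, \emph{Invariants of $D(q,p)$ singularities}, arXiv:math/0508047.

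\bibitem[GKZ94]{GKZ94} I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[Gor19]{Gor19} V.~Goryunov, \emph{Vanishing cycles of matrix singularities}, arXiv:1909.04725.

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[KV21]{KV21} A.~Kulkarni and S.~Vemulapalli, \emph{On intersections of symmetric determinantal varieties and theta characteristics of canonical curves}, arXiv:2109.08740.

\bibitem[Kut74]{Kut74} R.~E. Kutz, \emph{Cohen--Macaulay rings and ideal theory in rings of invariants of algebraic groups}, Trans. Amer. Math. Soc. \textbf{194} (1974), 115--129.

\bibitem[Loo84]{Loo84} E.~Looijenga, \emph{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Ser. 77, Cambridge University Press, 1984.

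\bibitem[LR21]{LR21} A.~C. L\H{o}rincz and C.~Raicu, \emph{Local Euler obstructions for determinantal varieties}, arXiv:2105.00271.

\bibitem[Par88]{Par88} A.~Parusi\'nski, \emph{A generalization of the Milnor number}, Math. Ann. \textbf{281} (1988), 247--254.

\bibitem[PSV11]{PSV11} D.~Plaumann, B.~Sturmfels and C.~Vinzant, \emph{Quartic curves and their bitangents}, J. Symbolic Comput. \textbf{46} (2011), 712--733.

\bibitem[Rai16]{Rai16} C.~Raicu, \emph{Characters of equivariant $\mathcal D$-modules on spaces of matrices}, Compos. Math. \textbf{152} (2016), 1935--1965.

\bibitem[Sch03]{Sch03} J.~Sch\"urmann, \emph{Topology of singular spaces and constructible sheaves}, Monografie Matematyczne 63, Birkh\"auser, 2003.

\bibitem[Ver81]{Ver81} J.-L. Verdier, \emph{Sp\'ecialisation des classes de Chern}, Ast\'erisque \textbf{82--83} (1981), 149--159.

\bibitem[Wal80]{Wal80} C.~T.~C. Wall, \emph{Singularities of nets of quadrics}, Compositio Math. \textbf{42} (1980), 187--212.

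\end{thebibliography}

\end{document}
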